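# Critical exponents of the basin entropy at bifurcations and boundary metamorphoses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The basin entropy reveals transformations of phase space that leave no trace in a bifurcation diagram, but its behavior at these events has been described only qualitatively. This paper derives scaling laws. Consider a boundary metamorphosis caused by a homoclinic tangency of a dissipative saddle with multipliers $\sigma<1<\lambda$, and let $\mu$ be the parameter distance past the tangency. We prove that the entropy produced inside the old basin is at least $\mu^\gamma$, up to a logarithmic factor, where $\gamma=\log\sigma/(2\log\lambda\sigma)$. The exponent is optimal: for every pair of multipliers we construct maps whose basin entropy is $\mu^{\gamma+o(1)}$. The boundary basin entropy has a true jump, which finite sampling rounds off. At a subcritical Hopf bifurcation the law is instead $\mu\log(1/\mu)$.

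## I. Introduction

When a parameter of a multistable system crosses a critical value, the basins may be transformed while the attractors hardly move. How fast is predictability lost afterwards? The answer decides whether the transition can be seen in a simulation, and what can be learned from it.

The basin entropy $S_b$ and the boundary basin entropy $S_{bb}$ [1] are natural quantities with which to ask this question. Wagemakers, Daza and Sanjuán [2] computed them across eight types of event and summarized the outcome in a table of qualitative shapes. In four events a basin of finite area appears or disappears, and $S_b$ jumps. The other four all receive the same continuous shape for $S_b$. They are the subcritical Hopf bifurcation, the smooth-fractal and fractal-fractal metamorphoses, and the basin bifurcation of noninvertible maps. For the metamorphoses, $S_{bb}$ is tabulated as discontinuous, although the authors observe that it looks continuous numerically.

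The dependence of these entropies on the box size has been analyzed in [3,4], and recent algorithms follow basins efficiently along a parameter [5,6]. It is also known that the boundary jumps into the old basin at a metamorphosis [7–9]. To our knowledge, these works do not determine how much area or entropy the jump carries.

Our goal is to supply laws for the four continuous events. The main result is that the entropy created by a metamorphosis grows at least as fast as $\mu^\gamma$, up to a logarithmic factor, with

$$\gamma=\frac{1}{2(1-\theta)}=\frac{\log\sigma}{2\log(\lambda\sigma)},\qquad \theta=\frac{\log\lambda}{\log(1/\sigma)}\in(0,1). \tag{1}$$

No hyperbolicity is assumed inside the basin, and no smaller exponent holds in general.

The number (1) is familiar from another problem. Grebogi, Ott and Yorke [10] obtained it, by a scaling argument, for the lifetime of transients after a homoclinic crisis destroys a chaotic attractor. Their idea of comparing successive passages near the saddle underlies our lower bound, and orbits making such passages go back to Gavrilov and Shilnikov [11]. What is new here is that the exponent governs the basins when no attractor is destroyed, together with proofs of the bound and of its optimality.

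Section II states the laws. Section III applies them to the Hénon map, Section IV contains the two longer proofs, and Section V concludes.

## II. Scaling laws at bifurcations and boundary metamorphoses

Let $f_\mu$ be a $C^\infty$ family of maps of the plane, with the event at $\mu=0$. The attractors that persist are enclosed in disjoint open sets $U_1,\dots,U_{N_A}$, with $f_\mu(U_j)\subset U_j$ for small $|\mu|$. One of these sets may be a neighborhood of infinity. The basin $B_j(\mu)$ is the set of points whose orbits enter $U_j$, and we say that these points have color $j$. All other points have color $0$.

The window $\Omega$ consists of $M$ square boxes of a fixed side $\varepsilon$. If $p_{ij}$ is the fraction of box $i$ with color $j$, then

$$S_i=-\sum_j p_{ij}\log p_{ij},\qquad S_b=\frac1M\sum_iS_i,\qquad S_{bb}=\frac1{M_b}\sum_iS_i,$$

where $M_b$ counts the *mixed* boxes, those with $S_i>0$. Area is denoted by $|\cdot|$. The following hypothesis distinguishes our events from a crisis.

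**(H)** At $\mu=0$, color $0$ has zero area in $\Omega$.

### A. Entropy of a converted area

We call a box *interior* if $S_i=0$ at $\mu=0$. Let $e_i(\mu)$ be the fraction of such a box that no longer has the box's original color. The converted area and the entropy it creates are

$$E(\mu)=\varepsilon^2\sum_{\rm interior}e_i,\qquad S_b^{\rm in}(\mu)=\frac1M\sum_{\rm interior}S_i .$$

For a window placed inside the old basin, $S_b^{\rm in}=S_b$. In general the boxes on the old boundary add a background. This background varies by $O(\mu)$ if their fractions do and no new color enters them.

**Lemma 1.** *Assume (H). Then all $p_{ij}$, and hence $S_b$, are continuous at $\mu=0$, and*

$$S_b^{\rm in}=\frac{E}{|\Omega|}\log\frac1E+O(E). \tag{2}$$

*If $M_b(0)\ge1$ and at least $M'$ interior boxes have $e_i>0$ for every small $\mu>0$, then*

$$\limsup_{\mu\downarrow0}S_{bb}(\mu)\le\frac{M_b(0)}{M_b(0)+M'}\,S_{bb}(0). \tag{3}$$

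*Proof.* A point of $B_j(0)$, $j\ge1$, enters the open set $U_j$ in finite time, so it keeps its color for small $\mu$. The same holds uniformly on compact subsets of $B_j(0)$. Dominated convergence gives the continuity.

In an interior box, the original color contributes at most $e_i$ to $S_i$. Any other color has fraction $p\le E/\varepsilon^2$ and contributes
$$p\log(1/E)+p\log(E/p)=p\log(1/E)+O(E).$$
Summing gives (2).

Boxes that are mixed at $\mu=0$ remain mixed, and an interior box with small $e_i>0$ is mixed. Since $S_{bb}=MS_b/M_b$, we obtain (3). ∎

### B. Subcritical Hopf/Neimark–Sacker bifurcation

At a nondegenerate subcritical bifurcation without strong resonances, the normal form [12] provides a complex coordinate $z$ with

$$|f_\mu(z)|=|z|\left(1-\alpha\mu+\beta|z|^2+O(\mu^2+|\mu||z|^2+|z|^3)\right),\qquad\alpha,\beta>0 .$$

We scale $z$ so that the change of coordinates preserves area at the fixed point.

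**Proposition 1.** *Suppose that the fixed point lies in the interior of $\Omega$ and away from $U_1$, and that at $\mu=0$ the rest of $\Omega$ lies in $B_1$. Then, as $\mu\downarrow0$,*

$$S_b=\frac{\pi\alpha}{\beta|\Omega|}\,\mu\log\frac1\mu+O(\mu). \tag{4}$$

*Proof.* Fix a small $r_0$. The compact set $\Omega\setminus\{|z|<r_0\}$ stays in $B_1$. Put $r_\pm^2=\alpha\mu/\beta\pm C\mu^{3/2}$ with $C$ large. By the normal form, orbits with $|z|\le r_-$ converge to the fixed point, while orbits with $r_+\le|z|<r_0$ move outward until they reach that compact set. Hence $E=\pi\alpha\mu/\beta+O(\mu^{3/2})$, and (2) applies. ∎

The example in [2] is $z\mapsto(\nu-|z|^2+0.1i)z$. Its threshold is $\nu=-\sqrt{0.99}$, and for small $\mu=\nu+\sqrt{0.99}>0$ the new basin is exactly the disk $|z|^2<\mu$. The coefficient in (4) is therefore $\pi/|\Omega|$. The entropy starts with infinite slope, although the basin area grows only linearly.

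### C. Basin boundary metamorphoses

We now describe a generic homoclinic metamorphosis by three conditions.

**(M1)** There is a saddle of period $\tau$ whose multipliers at $\mu=0$ satisfy $0<\sigma<1<\lambda$ and $\lambda\sigma<1$.

We use coordinates, smooth in $\mu$, in which its local stable and unstable manifolds are $y=0$ and $x=0$. Thus $f_\mu^\tau(x,y)=(xg_1,yg_2)$, where $g_1-\sigma$ and $g_2-\lambda$ are $O(|x|+|y|+|\mu|)$. We work in a square $W=[-w,w]^2$ so small that $0<g_1<1<g_2$ on it.

**(M2)** For some $N$ and some $x^*,y^*\in(0,w)$, we have $f_0^N(0,y^*)=(x^*,0)$. Writing $f_\mu^N(x,y^*+u)=(X,Y)$ and rescaling $\mu$ if necessary,

$$Y=bu^2-\mu+O(|x|+|u|^3+|\mu u|+\mu^2),\qquad b>0 .$$

**(M3)** At $\mu=0$, almost every point with $x>0$ near $(0,y^*)$ lies in $B_1$, and some point $(0,y^{**})$ with $-w<y^{**}<0$ lies in $B_2$.

Condition (M2) is a quadratic tangency that unfolds with nonzero speed. Condition (M3) says that the saddle bounds $B_1$ on one side and that its other unstable branch reaches $B_2$. That other side may be smooth or fractal, so both types of metamorphosis are covered.

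**Theorem 1.** *Assume (M1)–(M3). There are a compact set $\Omega_0$, with a neighborhood contained in $B_1(0)$ up to zero area, and constants $C,c_0>0$ such that for all small $\mu>0$*

$$|\Omega_0\cap B_2(\mu)|\ge\mu^\gamma\log^{-C}(1/\mu). \tag{5}$$

*If the window contains $\Omega_0$ and satisfies (H), and $\varepsilon$ is small enough, then $S_b$ is continuous at $\mu=0$ and*

$$S_b^{\rm in}(\mu)\ge\mu^\gamma\log^{-C}(1/\mu)$$

*for all small $\mu>0$. If also $M_b(0)\ge1$, then $S_{bb}$ jumps down: (3) holds with $M'=c_0/\varepsilon$.*

The mechanism is the following. An orbit at height $\delta$ above the stable manifold leaves the saddle at the much smaller distance $\delta^{1/\theta}$ from the unstable manifold. If it then passes through the tip of the fold, it returns at a height of order $\delta^{1/\theta}$. Orbits can thus reach the opening through the heights $\dots,\mu^{\theta^2},\mu^\theta,\mu$. Each return costs the square root of its height, and the product of these costs is $\mu^\gamma$. The proof is in Section IV A.

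To show that $\gamma$ is optimal we use a linear saddle with a quadratic fold, a type of model also used in [13]. Given $\lambda$ and $\sigma$, take a large number $a$ and $c\in[1/4,1/2]$, and set $T=\sqrt\lambda$ and $d=\sqrt{2T/a}$. For $|x|\le T$ define

$$\begin{aligned}
f_\mu(x,y)&=(\sigma x,\lambda y) &&\text{on } H_0=\{|y|\le1/T\},\\
f_\mu(x,1+u)&=(1-u,\;au^2+cx-\mu) &&\text{on } H_1=\{|u|\le d\}.
\end{aligned}\tag{6}$$

Let $U_1=(-T,T)\times(T,4T)$ and $U_2=(-T,T)\times(-2T,-T)$. Both formulas preserve orientation. Their images are disjoint: a vertical strip, and a parabolic strip whose two ends lie in $U_1$.

We complete the map as in Smale's horseshoe. The gap between $H_0$ and $H_1$ is sent to an arch in $U_1$, joining the vertical strip to the right end of the parabola. The part of $[-T,T]\times[-2T,4T]$ above $H_1$ is sent into $U_1$ beneath this arch, and the part below $H_0$ is sent into $U_2$. At $\mu=0$ this is a smooth orientation-preserving embedding of a disk, and every such embedding extends to a diffeomorphism of the plane [14]. The term $-\mu$ is then inserted with a cutoff supported near $H_1$.

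**Theorem 2.** *Let $0<\sigma<1/\lambda<1$ be arbitrary and let $a$ be large. For all $c\in[1/4,1/2]$ outside a set of length $O(a^{-1/8})$, the family (6) satisfies (M1)–(M3). Every window with $\Omega_0\subset\Omega\subset(0,T)^2$ has $S_b(0)=0$ and*

$$\lim_{\mu\downarrow0}\frac{\log S_b(\mu)}{\log\mu}=\lim_{\mu\downarrow0}\frac{\log E(\mu)}{\log\mu}=\gamma .$$

The proof is in Section IV B. The two theorems identify $\lambda^2\sigma=1$, where $\gamma=1$, as a threshold. If $\lambda^2\sigma<1$, the entropy $S_b^{\rm in}$ must start with infinite slope. If $\lambda^2\sigma>1$, it can start with zero slope, even though $S_{bb}$ jumps.

### D. Basin bifurcations

In a noninvertible map, a contact between a critical curve and the boundary can open a hole in a basin [15]. We assume (H), and that near the contact the boundary is a smooth curve $\phi_\mu=0$, with $B_1$ on the side $\phi_\mu>0$ and $B_2$ on the other.

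**Proposition 2.** *Suppose that $\phi_\mu\circ f_\mu$ has a nondegenerate minimum of value $-\mu+O(\mu^2)$, located inside an interior box, with Hessian $\mathcal H$ at $\mu=0$. Then*

$$S_b^{\rm in}\ge\frac{2\pi+o(1)}{|\Omega|\sqrt{\det\mathcal H}}\;\mu\log\frac1\mu ,$$

*and $S_{bb}$ jumps down if $M_b(0)\geq1$. Suppose in addition that only the hole and its preimages are converted, that $\det Df_\mu\ne0$ almost everywhere, and that*

$$\sum_{n\ge0}\ \sum_{z\in\Omega,\ f^n_\mu(z)=z'}|\det Df_\mu^n(z)|^{-1}$$

*is bounded uniformly for small $\mu$ and $z'$ in the hole. Then $S_b^{\rm in}$ is of order exactly $\mu\log(1/\mu)$.*

*Proof.* By the Morse lemma, the hole $\{\phi_\mu\circ f_\mu<0\}$ has area $(2\pi+o(1))\mu/\sqrt{\det\mathcal H}$. It lies in $B_2(\mu)$, inside a box of original color 1. Under the additional assumptions, the change of variables formula gives $E=O(\mu)$. Both statements now follow from Lemma 1. ∎

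### E. Finite sampling

Suppose that the fractions are estimated from $N_s$ independent uniform points per box. The color counts are multinomial with parameters $p_{ij}(\mu)$. By Lemma 1, the distribution of the *sampled* $S_{bb}$ is therefore continuous at $\mu=0$, although the exact $S_{bb}$ jumps. This reconciles the two descriptions of $S_{bb}$ in [2].

The width of the rounding also follows. The probability of sampling no converted point is $\prod_i(1-e_i)^{N_s}$, which lies between $1-N_sE/\varepsilon^2$ and $\exp(-N_sE/\varepsilon^2)$. Put $\mu=N_s^{-s}$ with $s>0$ and let $N_s\to\infty$.

- If $s<1/\gamma$, every metamorphosis of Theorem 1 is detected in the interior boxes with probability tending to one.
- If $s>1/\gamma$, those of Theorem 2 are missed with probability tending to one.

Thus $N_s^{-1/\gamma}$ is, up to subpower factors, the best parameter resolution that this sampling guarantees.

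## III. Application to the Hénon map

The map $(x,y)\mapsto(A-x^2-Jy,\,x)$ has constant Jacobian $J$. A saddle of period $\tau$ has $\lambda\sigma=J^\tau$, so (1) becomes

$$\gamma=\frac12+\frac{\log\lambda}{2\tau\log(1/J)} .$$

For $J=0.3$, the smooth-fractal metamorphosis is reported at $A\simeq1.315$ [2,7]. The fixed point on the boundary is

$$x_s=-\tfrac12\left(1+J+\sqrt{(1+J)^2+4A}\right)\simeq-1.968 .$$

Its unstable multiplier is $\lambda=-x_s+\sqrt{x_s^2-J}\simeq3.859$, which gives $\gamma\simeq1.06$.

Provided that (H), (M2) and (M3) hold there, the entropy inside the old basin grows at least like $\mu^{\gamma+o(1)}$ with this exponent. We have not verified these hypotheses for the Hénon map. An almost linear onset is consistent with the bend in $S_b$ reported in [2]. Table I collects the results.

| Event | Onset of $S_b^{\rm in}$ | Newly mixed boxes |
|---|---|---|
| Subcritical Hopf | $\mu\log(1/\mu)$, with the coefficient in (4) | between 1 and 4 |
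| Basin bifurcation | at least of order $\mu\log(1/\mu)$; exactly so under summability | at least 1 |
| Smooth-fractal or fractal-fractal metamorphosis | at least $\mu^{\gamma+o(1)}$; the exponent is optimal | at least $c_0/\varepsilon$ |

*Table I. Laws for the events that share one shape of $S_b$ in [2]. Newly mixed boxes make $S_{bb}$ jump down whenever the window already contains a mixed box.*

## IV. Methods and proofs

### A. Proof of Theorem 1

We say that a quantity *runs through* an interval along an arc if it goes from one endpoint to the other without leaving the interval. Constants do not depend on $\mu$.

**Passage near the saddle.** Let $F=f_\mu^\tau$. Along an orbit segment $(x_i,y_i)_{i=0}^n$ of $F$ in $W$, $|x_i|$ decreases and $|y_i|$ increases geometrically. Hence $\sum_i(|x_i|+|y_i|)$ is bounded. It follows that there is $K_0$ such that, whenever $n\mu\le1$,

$$\frac{x_n}{\sigma^nx_0},\ \frac{y_n}{\lambda^ny_0}\in[K_0^{-1},K_0]. \tag{7}$$

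All passages below have $n=O(\log(1/\mu))$, so this applies. In the logarithmic coordinates $(\log|x|,\log|y|)$ we have $DF=I+O(|x|+|y|)$. Thus $DF^n$ is uniformly bounded in those coordinates.

Choose $\rho>0$ small enough for the following to hold.

- The square $V=\{|x|\le\rho,\ |y-y^{**}|\le\rho\}$ lies in $B_2(\mu)$ for small $\mu$.
- The first part of (M3) holds for $x,|u|<3\rho$.
- These two regions lie in the interior of $W$ and away from $y=0$.
- On $R=\{|x|,|u|\le\rho\}$, for small $\mu>0$ and some $K_1$, we have $x^*/2<X<w$ and

$$\tfrac b2u^2-2\mu-K_1|x|\le Y\le2bu^2-\tfrac\mu2+K_1|x|,\qquad|\partial_uY|\le K_1(|u|+|x|+\mu). \tag{8}$$

A *$\delta$-arc* is a smooth arc in $R\cap\{0<x\le\delta\}$ along which $u$ runs through $[-\rho,\rho]$.

Fix a large $K$, and consider an arc in $W\cap\{0<x<w\}$ along which $y$ runs through
$$I_n=[K^{-1}\lambda^{-n},K\lambda^{-n}].$$
By (7), the orbit of the lower endpoint stays in $W$ for $n$ steps and ends below $y^*-\rho$. The orbit of the upper endpoint cannot stay in $W$. Orbits leave $W$ only through growth of $y$, so by continuity $F^n$ maps some subarc onto a $(K_0w\sigma^n)$-arc. In the same way, if $-y$ runs through $I_n$, some subarc is mapped onto an arc crossing $V$ vertically. In both cases we take $n$ large enough that $K_0w\sigma^n\le\rho$.

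**The chain of returns.** For a small constant $\kappa$, define

$$\delta_0=\kappa\mu,\qquad\delta_j=\kappa\,\delta_{j-1}^\theta,\qquad\delta_\infty=\kappa^{1/(1-\theta)} .$$

Then $\delta_j=\delta_\infty(\delta_0/\delta_\infty)^{\theta^j}$, which increases to $\delta_\infty$ when $\mu$ is small.

Take a $\delta_j$-arc with $j\ge1$, and let $n$ be the least integer with $K_0w\sigma^n\le\delta_{j-1}$. Then $\lambda^{-n}=(\sigma^n)^\theta$ is comparable to $\delta_{j-1}^\theta$, with constants independent of $\kappa$. For $\kappa$ and $\mu$ small, (8) gives

$$Y\le K_1\kappa\delta_{j-1}^\theta<K^{-1}\lambda^{-n}\ \text{ at }u=0,\qquad Y\ge b\rho^2/4>K\lambda^{-n}\ \text{ at }u=\rho .$$

So $Y$ runs through $I_n$ on a subarc, and $F^n\circ f_\mu^N$ maps part of it onto a $\delta_{j-1}$-arc.

On a $\delta_0$-arc, we have $Y\le-\mu/4$ at $u=0$, provided $K_1\kappa\le1/4$, and $Y>0$ at $u=\rho$. Take the least $n$ with $K\lambda^{-n}\le\mu/4$. Then $-Y$ runs through $I_n$ on a subarc, and part of it is mapped across $V$.

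We now fix $\kappa$. At each step $j\ge0$, the chosen subarc has $|Y|$ comparable to $\delta_j$, with $x\le\delta_j$ and $\mu\le\delta_j/\kappa$. By (8), both $|u|$ and $|\partial_uY|$ are $O(\delta_j^{1/2})$ there. Hence

$$\frac{x\,\partial_xY}{Y}=O(1),\qquad\frac{y\,\partial_uY}{Y}=O(\delta_j^{-1/2}),$$

while the derivatives of $\log X$ are bounded. In logarithmic coordinates, step $j$ therefore stretches lengths by at most $C_1\delta_j^{-1/2}$, with $C_1$ independent of $j$.

**The converted area.** Let $k$ be the first index with $\delta_k\ge\delta_\infty/2$, so that $k=O(\log\log(1/\mu))$. Every vertical segment crossing $R$ with $\delta_\infty/4\le x\le\delta_\infty/2$ is a $\delta_k$-arc. After $k+1$ steps, a subsegment of it is mapped across $V$. This subsegment lies in $B_2(\mu)$, and its length is at least a constant times

$$\prod_{j=0}^k\frac{\delta_j^{1/2}}{C_1}\ \ge\ \left(\frac{\delta_\infty^{1/2}}{C_1}\right)^{k+1}\left(\frac{\delta_0}{\delta_\infty}\right)^{\gamma}\ \ge\ \mu^\gamma\log^{-C}(1/\mu).$$

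Let $\Omega_0=[\delta_\infty/8,\delta_\infty]\times[y^*-2\rho,y^*+2\rho]$ in the coordinates for $\mu=0$. It contains all these segments when $\mu$ is small. Integrating in $x$ and enlarging $C$ proves (5).

For small $\varepsilon$, every box that meets $\Omega_0$ is an interior box of color 1. The open set $B_2(\mu)$ meets each of the vertical segments, so it has positive area in at least $c_0/\varepsilon$ of these boxes. Lemma 1 gives the remaining statements. ∎

### B. Proof of Theorem 2

Conditions (M1) and (M2) follow from (6), with $y^*=1/\lambda$, $x^*=\sigma$ and $N=3$. The lower unstable branch enters $U_2$. We will prove that almost every point of $(0,T)^2$ lies in $B_1(0)$, which gives (M3) and (H). We will also prove that $E\le\mu^{\gamma-o(1)}$. Theorem 1 and (2) then complete the proof.

The difficulty is that one fold may land on another and concentrate area. We control this with two standard tools. One is to solve for an orbit from its symbolic word by contraction [16], and the other is to exclude parameters [17].

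**Step 1: itineraries.** Put $t=\mu\log^5(1/\mu)$ for small $\mu>0$, and $t=0$ for $\mu=0$. Consider an orbit that starts in a fixed compact subset of $(0,T)^2$ and is not in $B_1(\mu)$. Let $(x_j,1+u_j)$, $j\ge0$, be its visits to $H_1$, and put $Y_j=au_j^2+cx_j-\mu$. Let $k\le\infty$ be the first index with $Y_k\le t$.

For $j<k$ the orbit must visit $H_1$ again, after $n_{j+1}\ge0$ steps in $H_0$. Therefore

$$x_{j+1}=\sigma^{n_{j+1}}(1-u_j),\qquad1+u_{j+1}=\lambda^{n_{j+1}}Y_j,\qquad\lambda^{n_{j+1}}\le2/t ,$$

where the last bound is used only for $\mu>0$. The first visit occurs within a bounded time and $x_0$ is bounded below. Thus $k\ge1$ and $n_1\le n^*$, for a constant $n^*$.

Define $Z_j=a\lambda^{n_{j+1}}u_j^2$. Since $x_j>0$, we have $0\le Z_j\le2$ for $0\le j<k$. For $1\le j<k$,

$$Z_j=1+u_{j+1}-cs_j(1-u_{j-1})+\mu\lambda^{n_{j+1}},\qquad s_j=\sigma^{n_j}\lambda^{n_{j+1}}. \tag{9}$$

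We take $a$ so large that $d\le1/20$. Then $Z_j\ge0$ forces $s_j\le5$.

A *word* is a sequence $\omega=(n_1,\eta_1,n_2,\dots,\eta_{h-1},n_h)$, with $h\ge1$, integers $n_j\ge0$, signs $\eta_j=\pm1$, and all $s_j\le5$. An orbit follows the word if it has these passage times and $u_j=\eta_j|u_j|$.

**Step 2: regularized equations.** Set

$$r_m=a^{-1/4}(m+1)^{-4},\qquad\ell_m=(a\lambda^mr_m)^{-1/2}=a^{-3/8}(m+1)^2\lambda^{-m/2},$$

and let $L(\omega)=\ell_{n_2}\cdots\ell_{n_h}$, with $L=1$ if $h=1$. For large $a$ we have $r_m,\ell_m\le1/100$ and $\sum_m\ell_m^{1/2}\le1/4$.

Put $\Phi_m(Z)=\sqrt{\min\{2,\max\{Z,r_m\}\}}$. Given a word and boundary values $v_0,v_h\in[-d,d]$, consider the equations

$$v_j=\frac{\eta_j}{\sqrt{a\lambda^{n_{j+1}}}}\,\Phi_{n_{j+1}}\!\left(1+v_{j+1}-cs_j(1-v_{j-1})+\mu\lambda^{n_{j+1}}\right),\qquad1\le j<h. \tag{10}$$

The right side lies in $[-d,d]$. It changes by at most $\ell_{n_{j+1}}/2$ times the change in the argument of $\Phi$. Since $cs_j\le5/2$, the system is a contraction and has a unique solution. We need two estimates for differences $\Delta$ between sequences.

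(i) *For two solutions with the same $v_0$, $c$ and $\mu$, we have $|\Delta v_1|\le L(\omega)|\Delta v_h|$.*

Indeed, $|\Delta v_j|\le\frac12\ell_{n_{j+1}}(|\Delta v_{j+1}|+\frac52|\Delta v_{j-1}|)$. Starting from $\Delta v_0=0$, induction gives $|\Delta v_j|\le\ell_{n_{j+1}}|\Delta v_{j+1}|$.

(ii) *Suppose that a sequence in $[-d,d]$ satisfies (10) with errors at most $e$, possibly with different $c$ and $v_0$ but with the same $v_h$. Then its distance $D=\max_{1\le j<h}|\Delta v_j|$ from the solution is at most $\frac1{10}(|\Delta v_0|+|\Delta c|)+2e$.*

This follows from $D\le\frac1{200}\left(\frac72\max\{D,|\Delta v_0|\}+6|\Delta c|\right)+e$.

Let $v_\omega(c)$ be the value of $v_1$ when $\mu=0$ and $v_0=v_h=0$. By (ii), it has Lipschitz constant at most $1/10$ in $c$.

**Step 3: choice of $c$.** Fix $m$, and call a word with $n_1=m$ *short* if $L(\omega)>r_m$. The number of short words is at most

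$$r_m^{-1/2}\sum_{\omega}L(\omega)^{1/2}\le r_m^{-1/2}\sum_{i\ge0}\Big(2\sum_n\ell_n^{1/2}\Big)^i\le2r_m^{-1/2}.$$

Any other word $\omega$ with $n_1=m$ has a longest short initial piece $\omega'$, ending at some index $h'<h$. Equation (10) gives $|v_{h'}|\le\ell_{n_{h'+1}}$. By (i),

$$|v_\omega-v_{\omega'}|\le L(\omega')\ell_{n_{h'+1}}\le r_m .$$

We exclude every $c$ for which $|1+v_\omega(c)-c\sigma^n\lambda^m|<4r_m$ for some $m$, some short word starting with $m$, and some $n$ with $1\le\sigma^n\lambda^m\le5$. The function $c\sigma^n\lambda^m-v_\omega(c)$ increases at rate at least $9/10$, so each condition removes a length of at most $9r_m$. The number of values of $n$ for each $m$ is bounded. The total excluded length is therefore $O(\sum_mr_m^{1/2})=O(a^{-1/8})$.

For the remaining $c$, every word starting with $m$ satisfies

$$|1+v_\omega(c)-c\sigma^n\lambda^m|\ge3r_m\qquad\text{whenever }1\le\sigma^n\lambda^m\le5. \tag{11}$$

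**Step 4: true orbits satisfy (10).** We claim that $Z_j\ge r_{n_{j+1}}$ for all $1\le j<k$. Suppose not. Among the indices where this fails, choose $j$ with the smallest value of $m=n_{j+1}$.

For $\mu>0$, all passage times are $O(\log(1/\mu))$, so $r_m$ is at least a constant times $\log^{-4}(1/\mu)$. The definition of $t$ then gives, for small $\mu$,

$$\mu\lambda^{n_i}\le r_m/10\ \text{ for all }i,\qquad|u_k|\le\sqrt{2t/a}\le r_m/10\ \text{ if }k<\infty .$$

For $\mu=0$ the first bound is trivial and $k=\infty$.

Consider the segment $u_j,\dots,u_{k'}$, where $k'=k$ if $k$ is finite and $k'$ is large otherwise. Let $\omega=(n_{j+1},\dots,n_{k'})$ be its word, including the signs. This segment satisfies (10), with $\mu$ set to zero, up to two errors.

- Dropping the $\mu$ term costs at most $r_m/2000$.
- The cutoff acts only at an index where the claim fails. The passage time there is some $n\ge m$, by the choice of $j$, so it costs at most $\ell_nr_n\le r_m/100$.

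Moreover, $|u_j|\le\ell_mr_m\le r_m/100$ and $L(\omega)|u_{k'}|\le r_m/10$. We use (ii) to move the left boundary value to zero, and then (i) to move the right one. This gives

$$|u_{j+1}-v_\omega(c)|\le r_m/5 .$$

Since $Z_j<r_m$ and $c\le1/2$, equation (9) forces $s_j\ge1$. Since $s_j\le5$, we have $\lambda^{-n_j}=(\sigma^{n_j})^\theta\le5\lambda^{-\theta m}$. Together with $Z_{j-1}\le2$, this yields

$$|u_{j-1}|\le\sqrt{10/a}\;\lambda^{-\theta m/2}\le r_m/10 .$$

The last inequality holds for every $m$ once $a$ is large. Substituting these bounds in (9), we find

$$|1+v_\omega(c)-cs_j|\le\left(1+\tfrac15+\tfrac14+\tfrac1{10}\right)r_m<3r_m ,$$

which contradicts (11). This proves the claim, and so true orbits satisfy (10) exactly.

**Step 5: summing the areas.** The map from the initial point to $(u_0,u_1)$ has finitely many injective branches, with Jacobians bounded away from zero. It suffices to bound the length of the set of values of $u_1$, for fixed $u_0$ and $n_1\le n^*$.

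By (i), the orbits that follow a given word have values of $u_1$ in a set of diameter at most $2dL(\omega)$. The sum of $L(\omega)$ over words of length $h$ with a given $n_1$ is at most $2^{-(h-1)}$. Letting $h\to\infty$ shows that the orbits with $k=\infty$ have zero area. At $\mu=0$ these are the only ones, so almost every point of $(0,T)^2$ lies in $B_1(0)$.

For finite $k$ we have $|u_k|\le\sqrt{2t/a}$. Using (i) again,

$$E\le C\sqrt t\,\sum_\omega L(\omega), \tag{12}$$

where the sum is over the complete words $(n_1,\dots,n_k)$ that occur.

The condition $Y_k\le t$ implies $\sigma^{n_k}\le10t$. Equivalently, $n_k\ge n^\dagger$, where $\lambda^{-n^\dagger}=(10t)^\theta$. The condition $s_j\le5$ reads $n_j\ge\theta n_{j+1}-\log5/\log(1/\sigma)$. Iterating it gives a constant $C_2$ with

$$n_{k-i}\ge\theta^in^\dagger-C_2,\qquad 0\le i<k .$$

Fix an integer $q\ge1$. Since $n_1\le n^*$, we have $k>q$ for small $\mu$. We sum separately over the last $q$ passages of each word. The earlier passages contribute a convergent geometric series, so

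$$\sum_\omega L(\omega)\le C\prod_{i=0}^{q-1}\Big(2\sum_{n\ge\theta^in^\dagger-C_2}\ell_n\Big)\le C_q\log^{2q}(1/\mu)\;t^{(\theta+\dots+\theta^q)/2}.$$

With (12), this gives $E\le\mu^{(1+\theta+\dots+\theta^q)/2-o(1)}$. Since $q$ is arbitrary, $E\le\mu^{\gamma-o(1)}$. ∎

## V. Conclusion

Events that look alike in a plot of the basin entropy obey different laws. A basin born in a subcritical Hopf bifurcation produces the term $\mu\log(1/\mu)$. A homoclinic metamorphosis produces at least $\mu^{\gamma+o(1)}$, with an optimal exponent fixed by the two multipliers of the saddle. The same exponent controls how finely sampling can locate the jump of the boundary basin entropy.

The lower bound holds for every metamorphosis satisfying (M1)–(M3), whereas the matching upper bound is proved only for the family (6). Both concern the boxes inside the old basin. It remains open whether equality holds in typical families, including the Hénon map, where further tangencies inside the basin might speed up the onset.
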